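\documentclass{article}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FRAC}{\mathrm{FRAC}}
\newcommand{\A}{\mathcal{A}}

\title{Reallocating Multiple Facilities with Polynomial Connection Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online \emph{$K$-facility reallocation} in an arbitrary metric space, when the connection cost of an agent grows like a fixed power $p$ of its distance to the nearest facility. The case $p=2$ is online \emph{$K$-means with moving costs}. Bubeck, Rabani and Sellke gave an $O(K^2)$-competitive algorithm for it and asked whether a polylogarithmic ratio is possible against an oblivious adversary. We obtain such a ratio for every fixed $p$, any number of agents per stage and arbitrary weights. We also obtain a deterministic ratio of $K\,\mathrm{polylog}(K)$, which is optimal up to the polylogarithmic factor. Both bounds come from a new black-box reduction to the \emph{$K$-server problem}, applied to the recently announced $O(\log^2K)$-competitive algorithm for that problem. The reduction handles requests that the optimum may serve anywhere in a given ball, provided that the online algorithm may stop at a polylogarithmic multiple of the radius.
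\end{abstract}

\section{Introduction}

Choosing $K$ centers close to a given set of points is a basic task in facility location and clustering. The two standard objectives are $K$-median, the sum of the distances to the nearest center, and $K$-means, the sum of their squares. When the points change over time, the centers should follow them, but moving a center has a price. An online algorithm has to balance the two costs without knowing the future.

For linear connection costs, this tradeoff is now well understood. De Keijzer and Wojtczak~\cite{KW} introduced it as \emph{facility reallocation}. Fotakis et al.~\cite{FKK} gave a constant-competitive algorithm for two facilities on the line, and asked about more facilities and about randomization. Coester, Huang and Mitzenmacher~\cite{CHM} recently reduced the problem to the $K$-server problem, which gives a randomized ratio of $O(\log^2K)$ in every metric space.

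Much less is known for $K$-means. For one agent per stage, Bubeck, Rabani and Sellke~\cite{BRS} obtained a randomized ratio of $O(K^2)$, and of $O(K)^p$ for $p$-th powers of distances. They asked for a polylogarithmic ratio against an oblivious adversary, naming $K$-means in particular. We know of no later improvement.

\smallskip\noindent\textbf{Model and Motivation.}
We maintain $K$ facilities in a metric space over $T$ stages. At each stage a set of agents appears, and we may then move the facilities, paying the total distance moved. An agent at distance $r$ from its nearest facility pays $w\,r^p$, where $w$ is its weight. Our results also cover mixtures of powers between $1$ and $p$, which may differ from agent to agent.

For an example, consider a service that summarizes each day's data by $K$ prototypes. It is charged for the squared error of the summary and for changing the prototypes. An agent that is poorly served in a rare outcome of the algorithm's coins can then dominate the expected cost. The reduction of~\cite{BRS} protects such an agent by sending it to a $K$-server algorithm at a rate that depends on its current distance from the facilities. The requests thus depend on the algorithm's coins, and against such adaptive requests no ratio below $K$ is possible for the $K$-server problem.

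\smallskip\noindent\textbf{Contribution.}
We show that, for every fixed $p$, any randomized $\alpha$-competitive $K$-server algorithm yields a $\mathrm{poly}(\alpha,\log K)$-competitive algorithm for reallocation in the same metric space. It also yields a deterministic algorithm with ratio $K\,\mathrm{poly}(\alpha,\log K)$. These reductions are unconditional. With the bound $\alpha=O(\log^2K)$ of the recent preprint~\cite{OAI}, they answer the question of~\cite{BRS} in every metric space. For fixed $p$, the ratios are as follows.

\begin{center}
\begin{tabular}{l|c|c|c}
 & previous~\cite{BRS} & this work & worst-case lower bound\\ \hline
randomized & $O(K^p)$ & $O(\log^{5p+1}K)$ & $\Omega(\log^2K)$~\cite{BCR}\\
deterministic & $K^p\,\mathrm{polylog}(K)$ & $O(K\log^{10p+1}K)$ & $K$~\cite{MMS}
\end{tabular}
\end{center}

\noindent We do not determine the optimal powers of $\log K$, and we make no claim about running time.

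The main technical result, in Section~\ref{s:balls}, concerns \emph{ball requests}. The optimum must bring a server into each requested ball, and the online algorithm must bring one into a concentric ball that is $L$ times larger. Passing the centers to a $K$-server algorithm fails: they may jitter forever around servers that the optimum never moves. We instead choose a point in each enlarged ball, online and deterministically, so that the chosen points are cheap to serve. Both $L$ and the loss in cost are polylogarithmic. In Section~\ref{s:online}, we reduce reallocation to ball requests by sampling random radii, independently of the positions of the facilities.

\smallskip\noindent\textbf{Related Work.}
The $K$-server problem is due to Manasse, McGeoch and Sleator~\cite{MMS}. The work function algorithm is $(2K-1)$-competitive~\cite{KP}, and was recently shown to be $K$-competitive~\cite{CKZ}. With randomization, Bubeck et al.~\cite{BCLLM} obtained $O(\log^2K\log n)$ on $n$-point spaces, and~\cite{OAI} removes the dependence on $n$. Bubeck, Coester and Rabani~\cite{BCR} proved a lower bound of $\Omega(\log^2K)$.

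The closest works to ours are~\cite{BRS} and~\cite{CHM}. The latter treats monotone norms of the vector of distances, with ratio $O(K)$ against adaptive online adversaries. This covers the square root of the $K$-means objective, but not the objective itself. Its polylogarithmic bound is for linear costs. For offline versions of the problem, see~\cite{FKK,DLR}.

We use several known ideas. Sampling requests for a $K$-server algorithm appears in~\cite{BCI,BRS}. Spreading a stage over many rounds and keeping the best configuration is from~\cite{CHM}. Selecting disjoint dense balls is standard in $K$-median algorithms~\cite{LV,MP}. Our harmonic sum over scales resembles the one in~\cite{FRT}, and allowing a small excess of fractional mass resembles a step in~\cite{BCLLM}.

\section{Problem Definition and Preliminaries}\label{s:prelim}

Let $(M,d)$ be a metric space and let $B(a,r)$ be the closed ball of radius $r$ around $a$. We assume that $K\ge2$ and that the initial positions $x^0=(x^0_1,\ldots,x^0_K)$ are distinct. Distinctness can be arranged at constant cost, unless $M$ has fewer than $K$ points and the problem is trivial.

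\begin{definition}
Let $p\ge1$. A function $f:[0,\infty)\to[0,\infty)$ has \emph{degree at most $p$} if $f(0)=0$ and $\lambda f(r)\le f(\lambda r)\le\lambda^pf(r)$ for all $r\ge0$ and $\lambda\ge1$.
\end{definition}

\begin{definition}[$K$-Facility Reallocation of degree $p$]
At stage $t$ we are given a finite set $C_t$ of agents. Agent $i\in C_t$ has a position $a_i\in M$ and a cost function $f_i$ of degree at most $p$. We then choose $x^t\in M^K$. With $d(a,x^t)=\min_kd(a,x_k^t)$, the cost of the solution is
\[
Cost(x)=\sum_{t=1}^T\Big[\sum_{k=1}^Kd(x_k^{t-1},x_k^t)+\sum_{i\in C_t}f_i\big(d(a_i,x^t)\big)\Big].
\]
\end{definition}

An algorithm is $\beta$-competitive if, on every input fixed in advance, its expected cost is at most $\beta\,Cost(x^*)+c$, where $x^*$ is an optimal solution. Throughout, $c$ denotes a constant that does not depend on the input sequence, and its value may change between formulas. The notation $O(\cdot)$ hides absolute constants.

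In the $K$-server problem, each request is a point that a server must visit. We write $\OPT(b)$ for the optimal cost of a sequence $b$ of points. We use the following two results, the second only for Corollary~\ref{c:main} and the remarks after it.

\begin{theorem}[\cite{KP}; \cite{OAI}]\label{t:known}
Every metric space admits (a) a deterministic $(2K-1)$-competitive $K$-server algorithm, and (b) a randomized $O(\log^2K)$-competitive one against oblivious adversaries.
\end{theorem}

From now on, $\A$ is any randomized $\alpha$-competitive $K$-server algorithm on $M$, with $\alpha\ge1$. As usual, we may take all $K$-server algorithms to be \emph{lazy}: they move only if the request is uncovered, and then they move one server to it. Their servers therefore occupy distinct points, each of which is an initial position or an earlier request.

\begin{definition}
A \emph{fractional schedule} is a finite set of \emph{particles}, each with a positive mass and a position at every time $0,1,2,\ldots$. At time $0$ all particles are on the points $x_k^0$, and each of these points carries the same mass $\kappa\in[1,1+\frac1{2K}]$. The cost of the schedule is the sum of mass times distance traveled.

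The schedule \emph{serves} a sequence $\sigma$ of ball requests $(a_i,\rho_i)$ if, for every $i$, the mass in $B(a_i,\rho_i)$ at time $i$ is at least $1$. We write $\FRAC(\sigma)$ for the infimum cost of such a schedule.
\end{definition}

We may split a particle into lighter ones with the same trajectory. A point request is a ball request of radius $0$. The next lemma follows from flow integrality and is proved in Appendix~\ref{app:1}.

\begin{lemma}\label{l:flow}
Every sequence $b$ of points satisfies $\OPT(b)\le2\,\FRAC(b)$.
\end{lemma}

\section{Reducing Ball Requests to Point Requests}\label{s:balls}

The following theorem is the main result of this section.

\begin{theorem}\label{t:balls}
There are $L=O(\alpha\log^3K)$, $\gamma=O(\alpha\log^2K)$ and a deterministic online procedure with the following property. Given ball requests $\sigma=((a_i,\rho_i))_i$, it outputs points $b_i\in\{x_1^0,\ldots,x_K^0,a_1,\ldots,a_i\}$ such that
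\[
d(a_i,b_i)\le L\rho_i\quad\text{for all } i,\qquad\text{and}\qquad \OPT(b)\le\gamma\,\FRAC(\sigma)+c.
\]
\end{theorem}

The procedure \emph{feeds} some of its outputs to a copy of $\A$, which we call the \emph{guide}. It never tosses the guide's coins and looks only at the guide's distribution, so the fed sequence is determined by $\sigma$. We view this distribution as a fractional schedule with $\kappa=1$. A particle is a possible run of the guide together with one of its servers, and its mass is the probability of that run. By laziness there are finitely many runs.

A \emph{step} is one feed. Let $\mu_i$ be the distribution of mass after $i$ steps, and let $\mu$ be the current one. Every point has mass at most $1$, and the point just fed has mass exactly $1$. Particles move only to the point being fed. Let $S$ be the cost of this schedule, which is the expected cost of the guide.

A request is \emph{crowded} if the guide has mass at least $7/4$ near it. The procedure has two parts.
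\begin{itemize}
\item \textbf{Step 1:} For an uncrowded request, we repeat a recent point if this is safe, and otherwise use the center. We feed the chosen point to the guide. We charge these points to the optimum, up to an error that is a small fraction of $S$.
\item \textbf{Step 2:} For a crowded request, we use a representative of the crowd and do not feed it. We charge these points to the guide, which has enough mass nearby to gather one unit on the representative.
\end{itemize}

Crowds are represented by \emph{districts}. A district has a center $v$, a radius $R>0$, a \emph{pointer} $\pi\in M$ and a \emph{meter}. Its \emph{zone} is $B(v,3R)\cup B(\pi,R/10)$. In every step, the meter of an open district increases by the cost of those particle moves that start or end in $B(v,5R)$. We set
\[
\Lambda=1+\ln(20K)>4.5 .
\]
The parameter $\ell\ge100$ is of order $\alpha\log K$ and is fixed in Lemma~\ref{l:guide}.

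\begin{algorithm}[ht]
\caption{Selecting a point for the ball request $(a,\rho)$}\label{alg:balls}
Before the first request, feed $x_1^0,\ldots,x_K^0$ to the guide. No district is open.

On request $(a,\rho)$, set $r=\ell\rho$ and $\tau=4\Lambda r$.

\smallskip\textbf{Step 1,} if $\mu(B(a,\tau))<7/4$:
\begin{itemize}
\item Let $m$ be the most recently fed point of $B(a,r)$. If $m$ exists and $d(a,m)\le r/100$, set $b=m$ (a \emph{repeat}). Otherwise set $b=a$ (a \emph{fresh} feed).
\item Feed and output $b$. Close every district whose meter now exceeds $R/200$. Then, if $b$ lies in the zone of an open district, set the pointer of that district to $b$.
\end{itemize}
\textbf{Step 2,} if $\mu(B(a,\tau))\ge7/4$:
\begin{itemize}
\item If some open district satisfies $d(a,v)+R\le100\Lambda\tau$, output its pointer and stop.
\item Otherwise start from $(v,R)=(a,\tau)$. While some $y$ in the support of $\mu$ has $d(v,y)\le10R$ and $\mu(B(y,R/2))\ge3/2$, replace $(v,R)$ by $(y,R/2)$.
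\item \emph{Evict}, and thereby close, every open district $(v',R')$ with $d(v,v')\le5(R+R')$. Open the district $(v,R)$ with pointer $v$ and meter $0$. Output $v$.
\end{itemize}
\end{algorithm}

Since $\mu$ has finite support and no point has mass above $1$, we have $\tau>0$ in Step~2 and its loop terminates.

\subsection{Charging Changes of the Guide}

Both parts of the analysis charge events to changes of the guide's mass around some point. The difficulty is that one particle move can contribute to events at many scales. The next lemma limits the overcharging to $O(\log K)$, provided that every event has some mass of its own.

\begin{definition}
An \emph{episode} $e$ has a center $u_e\in M$, a scale $r_e>0$ and times $s_e<t_e$. It \emph{contains} the steps $i$ with $s_e<i\le t_e$. Two episodes are \emph{concurrent} if they contain a common step. We define
\[
w_e(y)=\min\{1,\exp(1-d(u_e,y)/r_e)\},\qquad W_e(i)=\int w_e\,d\mu_i .
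\]
\end{definition}

Outside $B(u_e,\Lambda r_e)$ we have $w_e\le1/(20K)$. The total mass is $K$, so
\begin{equation}\label{e:W}
\mu_i(B(u_e,r_e))\le W_e(i)\le\mu_i(B(u_e,\Lambda r_e))+1/20 .
\end{equation}

\begin{lemma}\label{l:episodes}
Suppose that a finite family of episodes satisfies the following conditions.
\begin{itemize}
\item[(E1)] Every episode has $|\ln(1+W_e(t_e))-\ln(1+W_e(s_e))|\ge1/30$.
\item[(E2)] If all episodes of a subfamily $E$ contain step $i$, then $\bigcup_{e\in E}B(u_e,40\Lambda r_e)$ has mass at least $|E|/2$ under both $\mu_{i-1}$ and $\mu_i$.
\item[(E3)] If distinct episodes $e,e'$ are concurrent and $d(u_e,u_{e'})\le\Lambda(r_e+r_{e'})$, then one of their scales is at least twice the other.
\end{itemize}
Then $\sum_er_e\le O(\log K)\,S$.
\end{lemma}

The proof is in Appendix~\ref{app:2}. Its idea is that the $j$-th smallest episode near a moving particle sees the mass of almost all the smaller ones. That mass damps the effect of the move on $\ln(1+W_e)$ by a factor of about $j$.

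\subsection{Serving the Uncrowded Requests}

Let $\phi$ be the sequence of fed points. We first show that the optimum can serve $\phi$ with an extra cost only for the fresh feeds.

\begin{lemma}\label{l:shadow}
$\FRAC(\phi)\le\frac{20}{19}\big(\FRAC(\sigma)+2\sum_{\rm fresh}\rho\big)$.
\end{lemma}

\begin{proof}
Take any schedule $Y$ that serves $\sigma$. Give each of its particles a \emph{shadow} of the same mass, starting at the same point. For each feed we \emph{select} particles of total mass $1$ and put their shadows on the fed point. Shadows move at no other time, and they form a schedule that serves $\phi$. Let $V$ be its cost.

Let $\Phi$ be the sum over the particles of mass times the distance to the shadow. Moves of $Y$ increase $\Phi$ by at most their cost. If a particle is at $y$ and its shadow moves to $b$, then $V+\Phi$ increases by at most $2d(y,b)$ per unit of mass, by the triangle inequality.

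The $K$ initial feeds are served at no cost. For a fresh feed, we select a unit of mass in $B(a,\rho)$. This increases $V+\Phi$ by at most $2\rho$.

For a repeat of $m$, consider the unit selected at the previous feed of $m$. We select again those of its particles that have not been selected since, as their shadows are still at $m$. Let $\varepsilon$ be the mass of the others. Every feed since the previous feed of $m$ lies outside $B(a,r)$. Hence each of these other shadows left $m$ by a jump of length at least $0.99r$.

We complete the selection with mass $\varepsilon$ from $B(a,\rho)$, which is possible because this ball has mass at least $1$ in $Y$. The increase in $V+\Phi$ is at most $2\varepsilon(\rho+r/100)\le\varepsilon r/25$. This is at most $1/20$ of the cost of those jumps. A jump out of $m$ is charged only by the next feed of $m$. Since $\Phi$ starts at $0$ and is nonnegative, $V\le\mathrm{cost}(Y)+2\sum_{\rm fresh}\rho+V/20$.
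\end{proof}

Next we show that the guide pays for the fresh feeds at the much larger scale $r=\ell\rho$.

\begin{lemma}\label{l:fresh}
There is an absolute constant $C$ such that $\sum_{\rm fresh}r\le C\log K\cdot S$.
\end{lemma}

\begin{proof}
The fresh feeds on which the guide pays at least $r/1000$ contribute at most $1000S$. Consider any other fresh feed, of the point $a$ in step $t$. Then $r>0$, and less than $1/10$ of mass reaches $a$ from outside $B(a,r/100)$. Let $P$ be the set of particles that are in $B(a,r/100)$ at time $t-1$ and at $a$ at time $t$. Its mass is at least $9/10$.

Particles only occupy fed points, so the point $m$ of Step~1 exists. The feed is fresh, so $d(a,m)>r/100$. Let $s$ be the last step in which $m$ was fed. No point of $B(a,r)$ is fed in steps $s+1,\ldots,t-1$. Hence \emph{the particles of $P$ do not move in these steps}.

We define an episode with center $a$, scale $r$ and times $s$ and $t-1$. At time $s$, the ball $B(a,r)$ contains $P$ and also the unit of mass at $m$. At time $t-1$ the request is uncrowded. By~\eqref{e:W}, $W(s)\ge1.9$ and $W(t-1)\le1.8$. Thus $s<t-1$, and (E1) holds because $\ln(2.9/2.8)>1/30$.

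Take two concurrent episodes of this kind, with data $(a,r,s,t,P)$ and $(a',r',s',t',P')$, where $t'<t$. Concurrency gives $s<t'<t$, so $a'\notin B(a,r)$. At time $t'$, the set $P'$ is at $a'$ while $P$ is in $B(a,r/100)$. So $P$ and $P'$ are disjoint, which gives (E2).

Finally, suppose that $d(a,a')\le\Lambda(r+r')$ and $r\le2r'$. Then $B(a',4\Lambda r')$ contains both $P$ and $P'$ at time $t'-1$, and so it has mass at least $1.8$. This is impossible, because the request of step $t'$ was uncrowded. Hence (E3) holds, and Lemma~\ref{l:episodes} completes the proof.
\end{proof}

\begin{lemma}\label{l:guide}
For $\ell=\max\{100,\,10C\alpha\log K\}$, we have $S\le5\alpha\,\FRAC(\sigma)+c$.
\end{lemma}

\begin{proof}
The sequence $\phi$ does not depend on the guide's coins, so $S\le\alpha\,\OPT(\phi)+c$. By Lemmas~\ref{l:flow}, \ref{l:shadow} and~\ref{l:fresh},
\[
S\le\frac{40\alpha}{19}\Big(\FRAC(\sigma)+\frac{2C\log K}{\ell}\,S\Big)+c\le\frac{40\alpha}{19}\,\FRAC(\sigma)+\frac S2+c .\qedhere
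\]
\end{proof}

\subsection{Serving the Crowded Requests}

We now show that the whole output sequence can be served at a cost comparable to $S$. We start with two observations about districts.

\begin{observation}\label{o:open}
The balls $B(v,5R)$ of the open districts are pairwise disjoint. When a district is opened for a request with center $a$, we have $R\le\tau$, $d(a,v)\le20\tau$ and $\mu(B(v,R))\ge3/2$. At that time, also $\mu(B(y,R/4))<3/2$ for every $y\in B(v,9R)$.
\end{observation}

\begin{proof}
Disjointness follows from the eviction rule. Each iteration of the loop moves $v$ by at most $10R$, halves $R$ and keeps $\mu(B(v,R))\ge3/2$. If the last claim failed for $y$, any support point in $B(y,R/4)$ would allow another iteration.
\end{proof}

\begin{observation}\label{o:life}
While a district is open, $\mu(B(v,2R))\ge1$ and its zone is contained in $B(v,4R)$.
\end{observation}

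\begin{proof}
Let $h$ be a $(1/\delta)$-Lipschitz function that vanishes outside $B(v,5R)$. Since the opening, $\int h\,d\mu$ has changed by at most the meter divided by $\delta$, hence by at most $R/(200\delta)$. The first claim follows by taking
\begin{equation}\label{e:h}
h(y)=\min\{1,(2-d(v,y)/R)_+\}.
\end{equation}

Let $q,q'\in B(v,4R)$ each have mass $1$ at some time when the district is open. We claim that
\begin{equation}\label{e:gap}
d(q,q')\le R/5\quad\Longrightarrow\quad d(q,q')\le R/20 .
\end{equation}
The function $h(y)=(1-40\,d(q,y)/R)_+$ shows that $B(q,R/40)$ had mass at least $4/5$ at the opening. The same holds for $q'$. If $R/20<d(q,q')\le R/5$, these two balls are disjoint and lie in $B(q,R/4)$. This contradicts Observation~\ref{o:open}.

We show by induction that, after its first update, the pointer is within $R/20$ of some $q\in B(v,3R)$ that was fed while the district was open. This implies the claim about the zone. If the pointer is set to $b\in B(v,3R)$, take $q=b$. Otherwise $b$ is within $R/10$ of the old pointer, which must have been updated before. Then $d(b,q)\le R/10+R/20$, and~\eqref{e:gap} gives $d(b,q)\le R/20$.
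\end{proof}

Let $\mathcal R$ be the sum of the radii of all districts ever opened.

\begin{lemma}\label{l:gather}
The output sequence $b$ satisfies $\FRAC(b)\le121S+2\mathcal R$.
\end{lemma}

\begin{proof}
We modify the guide's schedule. Every open district \emph{holds} particles of total mass $1$, and the new schedule places them on its pointer. All other particles are at their positions in the guide's schedule, which we call their true positions. Particles are taken according to their true positions, by the following rules.
\begin{enumerate}
\item When a district is opened, it takes a unit of mass from $B(v,R)$. When it is closed, it releases everything.
\item When its pointer is set to a fed point, it releases everything and takes the unit of mass at that point.
\item After any other step, it releases the particles that have truly traveled more than $R/10$ since it took them. It replaces them by an equal mass of unheld particles from $B(v,2R)$.
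\end{enumerate}
For each request, all releases precede all takings. A held particle was taken in $B(v,2R)$ or at the current pointer, and has since traveled at most $R/10$. So its true position lies in the zone of its district. By Observations~\ref{o:open} and~\ref{o:life}, zones are disjoint and $\mu(B(v,2R))\ge1$. Hence the mass required by the rules is always available.

The new schedule has a unit of mass on every pointer. This serves all outputs of Step~2, and also every fed point that lies in a zone. If a fed point lies in no zone, then none of the particles truly there is held, so it is served as well.

Suppose that a particle is taken at $y$ and released at $y'$. The pointer $\pi$ is fixed in between, so the particle travels $d(y,\pi)+d(\pi,y')\le2d(y,\pi)+d(y,y')$. Thus each taking adds at most $2d(y,\pi)$ per unit of mass to the cost $S$. Under Rule~1 we have $d(y,\pi)\le R$, and under Rule~2 we have $d(y,\pi)=0$. Under Rule~3 we have $d(y,\pi)\le6R$, and an equal mass has truly traveled more than $R/10$ during the holding that just ended. These three rules add at most $2\mathcal R$, $0$ and $120S$, respectively.
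\end{proof}

\begin{lemma}\label{l:radii}
$\mathcal R\le O(\log^2K)\,S+c$.
\end{lemma}

\begin{proof}
We first treat the districts that are never evicted. For the analysis only, append a step that moves every particle to $x_1^0$. It costs at most $S+c$, and it pushes the meter of every open district above $R/200$. Indeed, if $d(x_1^0,v)\ge2R$, then the integral of the function~\eqref{e:h} falls from at least $3/2$ at the opening to $0$. Otherwise, the integral of $(1-4d(x_1^0,\cdot)/R)_+$ rises from less than $3/2$ to $K\ge2$. In both cases the meter is at least $R/8$.

By disjointness, every move is counted by at most two meters. So the radii of these districts add up to at most $400(2S+c)$.

Now let $(v',R')$ be evicted by $(v,R)$ on a request with center $a$ and parameter $\tau$. By Observation~\ref{o:open} and the eviction rule, $d(a,v')\le25\tau+5R'$. The old district was not used for this request, so $d(a,v')+R'>100\Lambda\tau$. Together these give $6R'>90\Lambda\tau$, and therefore
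\[
\tau<\frac{R'}{15\Lambda}\qquad\text{and}\qquad d(a,v')\le6R'.
\]
We define an episode with center $a$ and scale $R'/(4\Lambda)$. Its times $s$ and $t$ are the times at which $(v',R')$ was opened and evicted. Observation~\ref{o:open} gives $\mu_s(B(a,R'/4))<3/2$, while $\mu_t(B(a,\tau))\ge7/4$. By~\eqref{e:W}, $W(s)\le1.55$ and $W(t)\ge1.75$. Thus $s<t$ and (E1) holds.

Throughout the episode, $B(v',2R')$ has mass at least $1$. This ball lies within distance $8R'$ of $a$, which is $32\Lambda$ times the scale. These balls are disjoint for concurrent episodes, so (E2) holds.

For (E3), take two concurrent episodes whose centers are as close as in that condition. Let $(v_1,R_1)$ be the older district and $(v_2,R_2)$ the newer one, so that $d(v_1,v_2)\le7(R_1+R_2)$. The newer one was opened while the older one was open, on a request with center $a_2$ and parameter $\tau_2\ge R_2$. If $R_1\le2R_2$, then
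\[
d(a_2,v_1)+R_1\le20\tau_2+21\tau_2+2\tau_2\le100\Lambda\tau_2,
\]
and no district would have been opened. Hence $R_1>2R_2$.

By Lemma~\ref{l:episodes}, the radii of the evicted districts add up to at most $4\Lambda\cdot O(\log K)\,S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:balls}]
Every output is an initial position or the center of a request seen so far. An output of Step~1 is within $r/100$ of $a$. By Observations~\ref{o:open} and~\ref{o:life}, an output of Step~2 is within $400\Lambda\tau$ of $a$. So we may take $L=1600\Lambda^2\ell=O(\alpha\log^3K)$. Lemmas~\ref{l:flow}, \ref{l:gather}, \ref{l:radii} and~\ref{l:guide} give
\[
\OPT(b)\le O(\log^2K)\,S+c\le O(\alpha\log^2K)\,\FRAC(\sigma)+c .\qedhere
\]
\end{proof}

\section{Competitive Algorithms for the Online $K$-Facility Reallocation Problem}\label{s:online}

In this section we use Theorem~\ref{t:balls} to prove our main result.

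\begin{theorem}\label{t:main}
Suppose that $M$ admits a randomized $\alpha$-competitive $K$-server algorithm. Then online $K$-facility reallocation of degree $p$ on $M$ admits
\begin{itemize}
\item[(a)] a randomized algorithm with competitive ratio $2^{O(p)}\,\alpha^{p+1}\log^{3p-1}K$, and
\item[(b)] a deterministic algorithm with competitive ratio $2^{O(p)}\,K\,\alpha^{2p+1}\log^{6p-1}K$.
\end{itemize}
\end{theorem}

Both algorithms issue ball requests centered at agents. They convert them into points by Algorithm~\ref{alg:balls} and pass these points to a lazy $K$-server algorithm $\mathcal B$. After a request $(a,\rho)$, the algorithm $\mathcal B$ has a server within $L\rho$ of $a$. During stage $t$, its servers lie in the finite set $Q_t$ of initial positions and agent positions seen so far.

\subsection{The Randomized Algorithm}

Here $\mathcal B$ is an actual run of $\A$. On every fixed sequence $\sigma$ of ball requests, its expected cost is at most $\alpha\gamma\,\FRAC(\sigma)+c$. For an agent $i$, let $g_i(r)=f_i(r)/r$ for $r>0$, and let $g_i(0)=0$. This function is nondecreasing, and $g_i(\lambda r)\le\lambda^{p-1}g_i(r)$ for $\lambda\ge1$. We write $F_t(x)=\sum_{i\in C_t}f_i(d(a_i,x))$ for the connection cost at stage $t$.

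\begin{algorithm}[ht]
\caption{Selecting $x^t$ with randomization}\label{alg:rand}
\begin{itemize}
\item Let $0=r_0<r_1<\dots<r_J$ be the distances that occur in $Q_t$. Let $N=1+\lceil\sum_{i\in C_t}g_i(r_J)\rceil$.
\item Perform $N$ independent rounds, each issuing at most one ball request. For $i\in C_t$ and $1\le j\le J$, a round issues $(a_i,\,r_j/(2L))$ with probability $(g_i(r_j)-g_i(r_{j-1}))/N$.
\item Among the configurations of $\mathcal B$ at the starts of these rounds, let $x^t$ minimize $F_t$.
\end{itemize}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
The configurations $x^0,x^1,\ldots$ are visited by $\mathcal B$ in this order. So our moving cost is at most the cost of $\mathcal B$.

Condition on the past at the start of a round, and let $Z$ be the configuration of $\mathcal B$. Let agent $i$ be at distance $r>0$ from $Z$, which is one of the $r_j$. With probability $g_i(r)/N$, the round issues a request for agent $i$ with radius at most $r/(2L)$. In that case $\mathcal B$ moves by at least $r/2$. These events are disjoint for different agents, so the expected cost of the round is at least $F_t(Z)/(2N)$. Summing over the rounds shows that $\E F_t(x^t)$ is at most twice the expected cost of $\mathcal B$ in stage $t$.

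The issued sequence $\sigma$ is independent of the coins of $\mathcal B$. Hence
\[
\E\,Cost(x)\le3\,\E\,\mathrm{cost}(\mathcal B)\le3\alpha\gamma\,\E\,\FRAC(\sigma)+c .
\]

To serve $\sigma$, follow $x^*$. Whenever a requested ball contains no facility, send the nearest one to the center and back. Let agent $i$ be at distance $\delta$ from $x^{*t}$. It causes such a trip only when $r_j<2L\delta$, which has probability at most $g_i(2L\delta)/N$ in each round. The expected cost of these trips is at most $2\delta\,g_i(2L\delta)\le2(2L)^{p-1}f_i(\delta)$. Thus $\E\,\FRAC(\sigma)\le2(2L)^{p-1}Cost(x^*)$, and the competitive ratio is at most $6\alpha\gamma(2L)^{p-1}$.
\end{proof}

\subsection{The Deterministic Algorithm}

Let $x$ be the random solution of Algorithm~\ref{alg:rand}. The distribution of $(x^1,\ldots,x^t)$ has finite support and is determined by the first $t$ stages, so a deterministic algorithm may use it. We run a separate copy of Algorithm~\ref{alg:balls}, and we take $\mathcal B$ from Theorem~\ref{t:known}(a).

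\begin{algorithm}[ht]
\caption{Selecting $\hat x^t$ deterministically}\label{alg:det}
\begin{itemize}
\item For each $i\in C_t$, let $\rho_i$ be the least radius for which the expected number of facilities of $x^t$ in $B(a_i,\rho_i)$ is at least $2K/(2K+1)$.
\item While some $i\in C_t$ has no server of $\mathcal B$ within distance $L\rho_i$, issue the request $(a_i,\rho_i)$.
\item Let $\hat x^t$ be the final configuration of $\mathcal B$.
\end{itemize}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
View the distribution of $x$ as a fractional schedule, multiply all masses by $1+\frac1{2K}$, and keep it at $x^t$ during the requests of stage $t$. By the choice of the radii, this schedule serves every issued request. Let $D_t$ be the expected moving cost of $x$ up to stage $t$. By Theorem~\ref{t:balls}, at any moment of stage $t$ the total cost of $\mathcal B$ is at most
\[
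(2K-1)\,\gamma\,\big(1+\tfrac1{2K}\big)D_t+c .
\]
Every issued request makes $\mathcal B$ move between two distinct points of the finite set $Q_t$. So the loop terminates, and the moving cost of $\hat x$ is at most $O(K\gamma)D_T+c$.

If $\rho_i>0$, then the open ball of radius $\rho_i$ around $a_i$ contains fewer than $2K/(2K+1)$ facilities of $x^t$ in expectation. Hence $d(a_i,x^t)\ge\rho_i$ with probability at least $1/(2K+1)$. It follows that
\[
f_i(d(a_i,\hat x^t))\le L^pf_i(\rho_i)\le(2K+1)L^p\;\E f_i(d(a_i,x^t)),
\]
which also holds when $\rho_i=0$. Thus $Cost(\hat x)\le O(K)(\gamma+L^p)\,\E\,Cost(x)+c$, and part~(a) completes the proof.
\end{proof}

Substituting Theorem~\ref{t:known}(b) gives the bounds announced in the introduction.

\begin{corollary}\label{c:main}
In every metric space, online $K$-facility reallocation of degree $p$ has randomized competitive ratio $2^{O(p)}\log^{5p+1}K$ and deterministic competitive ratio $2^{O(p)}K\log^{10p+1}K$. For $K$-means with moving costs, these are $O(\log^{11}K)$ and $O(K\log^{21}K)$.
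\end{corollary}

\begin{remark}
The $K$-server lower bounds of~\cite{MMS,BCR} hold on finite spaces and carry over for every $p$. Replace each request by one agent of cost $w\,r^p$, where $w\,r^p\ge2r$ for all distances $r$ of the space. The optimum does not increase, and any reallocation algorithm can serve the request by a round trip that costs at most its connection cost.
\end{remark}

\begin{remark}
Suppose that an agent's cost for using a facility at $y$ is only known to lie between $f(d(a,y))$ and $\eta f(d(a,y))$. Running our algorithms on $f$ loses a factor $\eta$. In particular, convex functions with condition number $\eta$ in a normed space can be chased by $K$ servers with randomized ratio $O(\eta\log^{11}K)$. The bound in~\cite{BRS} is $O(\eta K^2)$.
\end{remark}

\section{Open Problems}

The main remaining question is whether $K$-means with moving costs has the same ratios as the $K$-server problem, namely $O(\log^2K)$ with randomization and $O(K)$ without. A first step would be to prove Theorem~\ref{t:balls} with constant $L$ and polylogarithmic $\gamma$, which would make the power of $\log K$ independent of $p$. Our sampling needs connection costs that are additive over the agents and grow at least linearly. It therefore does not give polylogarithmic ratios for concave costs or for the $K$-center objective. Finally, our algorithms inspect the whole distribution of a $K$-server algorithm, and it would be useful to have efficient versions.

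\appendix
\section{Appendix}

\subsection{Omitted proof of Section~\ref{s:prelim}}\label{app:1}

\noindent\textbf{Lemma~\ref{l:flow}.} \emph{Every sequence $b$ of points satisfies $\OPT(b)\le2\,\FRAC(b)$.}

\begin{proof}
We use a flow formulation of the offline problem, in the spirit of~\cite{CKPV}. Fix a fractional schedule that serves $b$. Build a layered network with a node $(y,i)$ for every time $i$ and every point $y$ that the schedule uses at time $i$. Join consecutive layers by arcs whose costs are the distances.

We require the total flow to lie in $[K,K+1]$ and the flow entering at each $(x_k^0,0)$ to lie in $[1,2]$. We also require a flow of at least $1$ through each $(b_i,i)$. These are integer bounds on arcs, after splitting nodes and adding one arc for the total flow. So the feasible flows form an integral polytope.

The schedule is a feasible flow of value at most $K+1/2$. Write it as a convex combination of integral feasible flows. Those of value $K$ have total weight at least $1/2$, so one of them costs at most twice as much as the schedule. It sends exactly one unit from each initial position, and is therefore a $K$-server solution for $b$.
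\end{proof}

\subsection{Omitted proof of Section~\ref{s:balls}}\label{app:2}

\noindent\textbf{Lemma~\ref{l:episodes}.} \emph{A finite family of episodes that satisfies (E1), (E2) and (E3) has $\sum_er_e\le O(\log K)\,S$.}

\begin{proof}
Fix a step $i$ and let $E_i$ be the set of episodes that contain it. By (E2), $|E_i|\le2K$. For $\theta\in[0,1]$, let $\nu_\theta=(1-\theta)\mu_{i-1}+\theta\mu_i$. The mass bound in (E2) also holds for $\nu_\theta$. We claim that there is $H=O(\log K)$ such that, for all $y\in M$ and all $\theta$,
\begin{equation}\label{e:harm}
\sum_{e\in E_i}\frac{w_e(y)}{1+\int w_e\,d\nu_\theta}\le H .
\end{equation}

The episodes with $d(u_e,y)>\Lambda r_e$ contribute at most $2K/(20K)$ in total. Number the other episodes $1,2,\ldots$ by increasing scale. By (E3), each scale is at least twice the previous one. Let $j_0=\lceil\log_2(41\Lambda)\rceil$. The first $j_0$ episodes contribute at most $1$ each.

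Now let $j>j_0$. For every $j'\le j-j_0$,
\[
B(u_{j'},40\Lambda r_{j'})\subseteq B(y,41\Lambda r_{j'})\subseteq B(y,r_j).
\]
By (E2), $\nu_\theta(B(y,r_j))\ge(j-j_0)/2$. The function $\ln w_j$ is $(1/r_j)$-Lipschitz, so $w_j\ge w_j(y)/3$ on $B(y,r_j)$. The $j$-th episode therefore contributes at most $6/(j-j_0)$. This proves~\eqref{e:harm} with $H=1+j_0+6(1+\ln2K)$.

The same Lipschitz property gives
\[
r_e\,|w_e(y)-w_e(y')|\le d(y,y')\,\big(w_e(y)+w_e(y')\big).
\]
Let particle $\omega$ have mass $m_\omega$ and move from $y_\omega$ to $y'_\omega$ in step $i$. Differentiating $\ln(1+\int w_e\,d\nu_\theta)$ with respect to $\theta$, we get
\[
r_e\,\Big|\ln\frac{1+W_e(i)}{1+W_e(i-1)}\Big|\le\int_0^1\sum_\omega m_\omega\,d(y_\omega,y'_\omega)\,\frac{w_e(y_\omega)+w_e(y'_\omega)}{1+\int w_e\,d\nu_\theta}\,d\theta .
\]
By~\eqref{e:harm}, the sum of the right-hand sides over $e\in E_i$ is at most $2H$ times the cost of step $i$. Summing over all steps and using (E1), we obtain $\frac1{30}\sum_er_e\le2HS$.
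\end{proof}

\end{document}
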